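\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist{itemsep=.25em}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Set}{\textup{\bfseries Set}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\forces}{\Vdash}
\newcommand{\g}{^{\mathrm{g}}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Code}{Code}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Mul}{Mul}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Redundancy and Truth in Generic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
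\maketitle

\begin{abstract}
Wraith asked whether the generic model of a geometric theory $T$ satisfies
every sentence that adds no geometric consequences to $T$. Bezem, Buchholtz
and Coquand gave a counterexample and left the algebraic case open. We
determine the answer for every geometric theory: it is positive if and only if
the generic model satisfies excluded middle for first-order formulas. In
particular, it is negative for every nontrivial algebraic theory. We also
determine when a sentence and its negation can both be redundant. Finally, we
show that the first-order theories of the generic ring and the generic local
ring are many-one equivalent to true arithmetic. For these models, no
arithmetical set of true first-order axioms makes Wraith's criterion correct.
\end{abstract}

\section{Introduction}

A \emph{geometric formula} is built from atoms by finite conjunctions,
arbitrary disjunctions and existential quantifiers, and it is \emph{positive}
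if its disjunctions are finite. A \emph{geometric implication} is a sentence
$\forall\vec x.\,(\theta\to\theta')$ with $\theta,\theta'$ geometric. It is
\emph{coherent} if $\theta,\theta'$ are positive. Theories axiomatized by such
sentences are called geometric and coherent, respectively.

Every geometric theory $T$ has a generic model $M_T$ in its classifying topos
$\Set[T]$. The geometric implications true in $M_T$ are exactly those derivable
from $T$, but $M_T$ usually has further first-order properties. The standard
example is Kock's observation~\cite{Kock} that the generic local ring satisfies
\begin{equation}\label{eq:kock}
  \forall x.\,(\neg(x=0)\to\exists y.\,xy=1).
\end{equation}
Wraith~\cite[p.~336]{Wraith} raised the problem of characterizing these
properties. He called a sentence \emph{$T$-redundant} if adding it to $T$
yields no new geometric implications, noted that all sentences true in $M_T$
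are $T$-redundant, and asked whether the converse holds.

Bezem, Buchholtz and Coquand~\cite{BBC} showed that it does not. By comparing
two forcing models, they found a coherent theory with three predicate symbols
and a sentence $\psi$ such that $\psi$ and $\neg\psi$ are both redundant. They
asked what happens for algebraic theories~\cite[Section~7]{BBC}. Later,
Blechschmidt~\cite{Blechschmidt} gave an infinitary axiomatization of the
sentences true in $M_T$ by means of a general Nullstellensatz. Sterling and
Ye~\cite{SterlingYe} have recently obtained a related definability principle
for coherent theories.

The first goal of this paper is to answer Wraith's question for each geometric
theory. One half of the argument is immediate from Barr's theorem~\cite{Barr}:
instances of excluded middle are always redundant. We show that they are the
only obstruction. To each sentence $\alpha$ we attach a finite conjunction
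$\delta_\alpha$ of such instances, independent of $T$, such that
\[
  \alpha\text{ is $T$-redundant}\quad\Longrightarrow\quad
  M_T\models\delta_\alpha\to\alpha .
\]
Hence the answer for $T$ is positive if and only if $M_T$ satisfies first-order
excluded middle (Theorem~\ref{thm:main}). Likewise, a redundant pair
$\psi,\neg\psi$ exists if and only if $M_T$ refutes some finite conjunction of
instances (Theorem~\ref{thm:pairs}). For a single-sorted algebraic theory, the
answer is positive only when every algebra has exactly one element. A redundant
pair exists exactly when some algebra with at least two elements has a
one-element subalgebra (Corollary~\ref{cor:algebraic}). This solves the problem
of~\cite{BBC}.

These results suggest a way to repair Wraith's criterion. One could fix a set
$S$ of sentences true in $M_T$, such as~\eqref{eq:kock}, and ask that $\alpha$
be redundant \emph{together with} $S$. This does exclude excluded middle in the
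case of local rings, and it always works for a suitable set of infinitary
sentences (Theorem~\ref{thm:repair}). Our second goal is to show that it cannot
be done with an arithmetical set of first-order sentences. We reduce true
arithmetic to the theory of the generic ring, using only $=$, $\land$, $\to$
and $\forall$. The same reduction works in the Zariski, \'etale and fppf
toposes (Theorem~\ref{thm:arithmetic}). So for these models no arithmetical
criterion for truth exists at all. For local rings, the theorem of~\cite{BBC}
then holds in a much stronger form: for \emph{every} arithmetical set $S$ of
true sentences there is a $\psi$ such that $S+\psi$ and $S+\neg\psi$ are both
redundant (Corollary~\ref{cor:norepair}).

The idea of the reduction is to code polynomials of arbitrary degree by five
ring elements. A polynomial $P$ is recovered from a congruence
$g\equiv P(b)h$ modulo $s-bt$, where $s$ and $t$ are nilpotent. The number $n$
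is represented by $X^n$, addition by the product of polynomials, and
multiplication by their composition.

Several ingredients have precedents. Blass and Scedrov characterized the
coherent theories with a Boolean classifying topos~\cite{BS1}, and related
double negation in classifying toposes to Robinson's finite forcing~\cite{BS2}.
Our conditions on coherent theories belong to this circle of ideas. Arithmetic
was interpreted in polynomial rings by R.~M.~Robinson~\cite{Robinson}, and in
existentially closed structures by Hirschfeld and Wheeler~\cite{HW}.
Existentially closed commutative rings were studied by Cherlin~\cite{Cherlin}.
Using a proposition in place of $\bot$ is the device of Friedman's
translation~\cite{Friedman}. We know of no earlier determination of the
complexity of the generic ring or the generic local ring.

Section~\ref{sec:prelim} collects the facts on generic models that we need.
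Section~\ref{sec:lem} contains the classification, and
Section~\ref{sec:arith} the reduction of arithmetic. Examples follow in
Section~\ref{sec:examples}. Our metatheory is classical.

\section{Preliminaries on generic models}\label{sec:prelim}

Signatures may be many-sorted, and the logic has equality. Formulas and
sentences are finitary unless they are called geometric or infinitary, and
$\neg\phi$ abbreviates $\phi\to\bot$. As in~\cite[Section~5]{BBC}, the symbol
$\vdash$ denotes derivability in infinitary intuitionistic logic with possibly
empty domains. It is sound for sheaf toposes. When we assert that an open
formula is true or derivable, we mean its universal closure.

\begin{definition}
A set $S$ of possibly infinitary sentences is \emph{$T$-redundant} if every
geometric implication derivable from $T+S$ is derivable from $T$. A sentence
$\alpha$ is $T$-redundant if $\{\alpha\}$ is.
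\end{definition}

We fix a geometric theory $T$, and we say \emph{redundant} for $T$-redundant
and \emph{true} for true in $M_T$. Recall that each geometric formula is
equivalent to a disjunction of positive formulas. We use three standard facts.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} A geometric implication is true if and only if it is derivable
  from $T$ \cite[D3.1]{Elephant}.
\item\label{G2} Every subobject of a finite product of sorts of $M_T$ is
  defined by a geometric formula~\cite{CaramelloDef}.
\item\label{G3} Every sheaf topos is the codomain of a surjective geometric
  morphism from a Boolean sheaf topos~\cite{Barr}.
\end{enumerate}
By~\ref{G2} we can choose, for each possibly infinitary formula $\phi$, a
geometric formula $\phi\g$ in the same variables such that
$\phi\leftrightarrow\phi\g$ is true. This equivalence need not be derivable.

The next two lemmas are known.

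\begin{lemma}\label{lem:barr}
Every set of true sentences is redundant. So is every set of classical
consequences of $T$.
\end{lemma}
\begin{proof}
The first claim follows from soundness and~\ref{G1}. For the second, take a
surjection $p:\mathcal B\to\Set[T]$ with $\mathcal B$ Boolean. The model
$p^*M_T$ satisfies all classical consequences of $T$, and hence every geometric
implication derivable from them and $T$. As $p^*$ is conservative and preserves
geometric formulas, such an implication is true. Now apply~\ref{G1}.
\end{proof}

A constructive proof of the conservativity of classical logic over geometric
theories is given in~\cite{Rathjen}.

\begin{lemma}\label{lem:compact}
Let $\Gamma$ be a set of finitary sentences, and let $\theta$ and $\theta_i$
($i\in I$) be positive. If $\Gamma\vdash\theta\to\bigvee_{i\in I}\theta_i$,
then for some finite $I_0\subseteq I$ the formula
$\theta\to\bigvee_{i\in I_0}\theta_i$ is derivable from $\Gamma$ in finitary
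intuitionistic logic.
\end{lemma}
\begin{proof}
Let $\mathbb C$ be the first-order syntactic category of $\Gamma$, with the
topology of finite covers. The Yoneda embedding $\mathbb C\to\Sh(\mathbb C)$ is
conservative and preserves first-order logic~\cite{BJ,Palmgren}. So
$\Sh(\mathbb C)$ has a model of $\Gamma$ in which finitary formulas are
interpreted by representables, and hold only if they are finitarily derivable.
By soundness the given implication holds in this model. Covers are finite, so
finitely many of the $\theta_i$ already cover $\theta$.
\end{proof}

A theory is \emph{strict universal Horn} if its axioms have the form
$\theta_1\land\dots\land\theta_m\to\theta$, where all the $\theta$'s are atoms
other than $\bot$. Algebraic theories are a special case. For such a theory,
$\Set[T]$ is the category of set-valued functors on the finitely presented
models, and $M_T$ is the forgetful functor~\cite[D3.1]{Elephant}. Truth is then
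given by the following forcing relation, where $A$ and $B$ are finitely
presented and parameters are transported along homomorphisms.
\begin{itemize}
\item An atom is forced by $A$ if it holds in $A$, and $\bot$ is never forced.
\item The connectives $\land$, $\lor$ and $\exists$ are evaluated at $A$.
\item $A\forces\phi\to\psi$ if for every $A\to B$, $B\forces\phi$ implies
  $B\forces\psi$.
\item $A\forces\forall x.\phi(x)$ if $B\forces\phi(b)$ for every $A\to B$ and
  every $b\in B$.
\end{itemize}
Forcing is preserved by homomorphisms.

\section{Redundancy and excluded middle}\label{sec:lem}

\begin{definition}
Let $\lambda(\phi)$ be the universal closure of $\phi\lor\neg\phi$. For a
formula $\alpha$, let $\delta_\alpha$ be the conjunction of the sentences
$\lambda(\phi)$ for all subformulas $\phi$ of $\alpha$, and
$\lambda(\exists y.\neg\psi)$ for all subformulas $\forall y.\psi$ of $\alpha$.
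\end{definition}

By Lemma~\ref{lem:barr}, $\delta_\alpha$ is redundant for every $T$.

\begin{lemma}\label{lem:key}
Put $\gamma=(\delta_\alpha)\g$. Then
$T+\gamma\vdash\alpha\leftrightarrow\alpha\g$.
\end{lemma}
\begin{proof}
We prove $T+\gamma\vdash\phi\leftrightarrow\phi\g$ by induction on the
subformula $\phi$ of $\alpha$. If $\phi$ is atomic, the equivalence consists of
two true geometric implications, so~\ref{G1} applies. For the same reason $T$
proves that $(-)\g$ commutes with $\land$, $\lor$ and $\exists$, which settles
these cases.

Let $\phi$ be $\phi_1\to\phi_2$. The geometric implications
\[
  \phi\g\land\phi_1\g\to\phi_2\g,\qquad
  \phi_2\g\to\phi\g,\qquad
  \gamma\to\phi_1\g\lor\phi\g
\]
are true, the last because $\delta_\alpha$ contains $\lambda(\phi_1)$. So they
are derivable from $T$. The first gives $\phi\g\to(\phi_1\g\to\phi_2\g)$, and
the other two give the converse under the assumption $\gamma$. Now use the
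induction hypothesis.

Let $\phi$ be $\forall y.\psi$. The geometric implications
\[
  \phi\g\to\psi\g,\qquad
  \psi\g\land(\neg\psi)\g\to\bot,\qquad
  \gamma\to\phi\g\lor\exists y.(\neg\psi)\g
\]
are true, the last because $\delta_\alpha$ contains
$\lambda(\exists y.\neg\psi)$ and $\lambda(\psi)$. In the same way they yield
$T+\gamma\vdash\phi\g\leftrightarrow\forall y.\psi\g$, and the induction
hypothesis finishes the proof.
\end{proof}

\begin{theorem}\label{thm:key}
If the sentence $\alpha$ is redundant, then $\delta_\alpha\to\alpha$ is true.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:key} gives $T+\alpha\vdash(\delta_\alpha)\g\to\alpha\g$. This is
a geometric implication, so it is derivable from $T$ and hence true.
\end{proof}

\subsection{The classification}

A \emph{complement} of a positive formula $\theta$ over a theory is a positive
formula $\theta'$ in the same variables such that the theory proves
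$\theta\lor\theta'$ and $\neg(\theta\land\theta')$.

\begin{theorem}\label{thm:main}
For a geometric theory $T$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $M_T$ satisfies every $T$-redundant sentence;
\item $M_T\models\lambda(\phi)$ for every formula $\phi$;
\item every formula is provably equivalent in $T$ to a geometric formula;
\item every $T$-redundant sentence is derivable from $T$.
\end{enumerate}
If $T$ is coherent, they are also equivalent to:
\begin{enumerate}[label=(\roman*),resume]
\item every positive formula has a complement over $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:barr} shows that (i) implies (ii). Under (ii), each
$(\delta_\alpha)\g$ is true and therefore derivable, so Lemma~\ref{lem:key}
gives (iii). Under (iii), a redundant sentence is provably equivalent to a
geometric formula, which is then a consequence of $T$. This gives (iv), and
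(iv) implies (i) by soundness.

Let $T$ be coherent. Assume (ii) and let $\theta$ be positive. Write
$(\neg\theta)\g$ as a disjunction of positive formulas $\theta_i$. By~\ref{G1},
$T$ proves $\theta\lor\bigvee_i\theta_i$ and each $\neg(\theta\land\theta_i)$.
By Lemma~\ref{lem:compact}, a finite subdisjunction of $\bigvee_i\theta_i$ is a
complement of $\theta$. Conversely, under (v) every formula is provably
equivalent to a positive one. This follows by induction, since
$\theta_1\to\theta_2$ is equivalent to $\theta_1'\lor\theta_2$, and
$\forall y.\theta$ to $(\exists y.\theta')'$. So (iii) holds.
\end{proof}

\begin{remark}
If Wraith's question is asked for infinitary sentences, the answer is positive
exactly when $\Set[T]$ is Boolean. Indeed, Lemma~\ref{lem:key} extends to such
formulas: add $\lambda(\bigvee_i\neg\phi_i)$ to $\delta_\alpha$ for each
subformula $\bigwedge_i\phi_i$, and argue as for $\forall$. By~\ref{G2},
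condition (ii) then says that all subobjects of finite products of sorts are
complemented. These subobjects generate $\Set[T]$, so this is Booleanness.
\end{remark}

The counterexample of~\cite{BBC} has two special features. It is a negation,
and its own negation is redundant as well. The next two theorems determine when
each of these can occur.

\begin{theorem}\label{thm:neg}
For a geometric theory $T$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $M_T$ satisfies every redundant sentence of the form $\neg\beta$;
\item $M_T\models\neg\neg\alpha$ for every redundant sentence $\alpha$;
\item $M_T\models\neg\neg\lambda(\phi)$ for every formula $\phi$.
\end{enumerate}
If $T$ is coherent, they are also equivalent to:
\begin{enumerate}[label=(\roman*),resume]
\item for each positive formula $\theta$, every positive sentence consistent
  with $T$ is implied by a positive sentence $\gamma$ consistent with $T$ such
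  that $\theta$ has a complement over $T+\gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\neg\neg\lambda(\phi)$ is classically valid, (i) implies (iii). Under
(iii) each $\neg\neg\delta_\alpha$ is true, so Theorem~\ref{thm:key} gives
(ii). As $\neg\neg\neg\beta$ implies $\neg\beta$, (ii) implies (i).

By~\ref{G2}, every subterminal object of $\Set[T]$ is a union of
interpretations of positive sentences. So a sentence $\neg\neg\beta$ is true if
and only if every consistent positive sentence has a consistent positive
strengthening $\gamma$ such that $\gamma\to\beta$ is true. Let $T$ be coherent.
If $\gamma\to\lambda(\theta)$ is true, then
$T+\gamma\vdash\theta\lor(\neg\theta)\g$, and Lemma~\ref{lem:compact} provides
a complement over $T+\gamma$. Thus (iii) implies (iv).

Conversely, assume (iv) and fix $\phi$. The induction at the end of the proof
of Theorem~\ref{thm:main} needs only finitely many complements to convert
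$\phi$ into a positive formula with a complement. Applying (iv) once for each
of them, we can strengthen any consistent positive sentence to a consistent
$\gamma$ with $T+\gamma\vdash\lambda(\phi)$. This proves (iii).
\end{proof}

\begin{theorem}\label{thm:pairs}
For a geometric theory $T$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item there is a sentence $\psi$ such that $\psi$ and $\neg\psi$ are redundant;
\item there is a redundant sentence $\psi$ with $M_T\models\neg\psi$;
\item $M_T\models\neg(\lambda(\phi_1)\land\dots\land\lambda(\phi_r))$ for some
  formulas $\phi_1,\dots,\phi_r$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:barr} shows that (iii) implies (ii) and that (ii) implies (i).
Under (i), Theorem~\ref{thm:key} shows that
$\neg(\delta_\psi\land\delta_{\neg\psi})$ is true.
\end{proof}

\subsection{Algebraic and Horn theories}

A strict universal Horn theory has a terminal model $\one$, in which each sort
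is a singleton and each relation holds. We call a model \emph{trivial} if it is
isomorphic to $\one$.

\begin{theorem}\label{thm:horn}
Let $T$ be strict universal Horn.
\begin{enumerate}[label=(\alph*)]
\item $M_T$ satisfies all redundant sentences if and only if all models of $T$
  are trivial.
\item If there is a homomorphism from $\one$ to a nontrivial model, then for
  some atom $\theta$ both $\lambda(\theta)$ and $\neg\lambda(\theta)$ are
  redundant, and the latter is true.
\item If there is no such homomorphism, then $\neg\neg\alpha$ is true for every
  redundant $\alpha$. In particular, no sentence is redundant along with its
  negation.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) If all models are trivial, then $\Set[T]\simeq\Set$ and
Theorem~\ref{thm:main} applies. Conversely, suppose that every $\lambda(\phi)$
is true. Let $\theta(\vec x)$ be an atom other than $\bot$, or a sentence
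$\exists y.\top$, and let $F$ be the free model on $\vec x$. By adjoining a
relation or a generator, we map $F$ to a finitely presented model in which
$\theta$ holds. So $F$ does not force $\neg\theta$, and therefore it forces
$\theta$. Since $F$ is free, $\theta$ holds universally in every model. As
$\theta$ was arbitrary, all models are trivial.

(b) Let $\one\to B$ be a homomorphism with $B$ nontrivial. All sorts of $B$ are
inhabited, so some atom $\theta(\vec x)$ other than $\bot$ fails at a tuple
$\vec b$ of $B$. Let $A$ be finitely presented, and obtain $A[\vec x]$ by
freely adjoining $\vec x$. The composite $A\to\one\to B$ extends to $A[\vec x]$
by $\vec x\mapsto\vec b$. Hence $A[\vec x]$ does not force $\theta(\vec x)$. It
does not force $\neg\theta(\vec x)$ either, as in (a). So no $A$ forces
$\lambda(\theta)$, that is, $\neg\lambda(\theta)$ is true. Now apply
Lemma~\ref{lem:barr}.

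(c) Let $\alpha$ be redundant. Let $\Phi$ be the finite set of coherent
implications stating that the sorts occurring in $\alpha$ are singletons and
that the relations occurring in $\alpha$ hold everywhere. Let $\Delta$ be the
positive atomic diagram of $\one$. By hypothesis every model of $T+\Delta$ is
trivial, and so satisfies $\Phi$. By the compactness theorem, a finite part of
$\Delta$ suffices for this. Quantifying its new constants existentially, we get
a sentence $\gamma=\exists\vec x.\,(\theta_1\land\dots\land\theta_m)$, with
atoms $\theta_i$ other than $\bot$, such that $T+\gamma$ implies $\Phi$
classically. By Lemma~\ref{lem:barr}, $T+\gamma\vdash\Phi$.

Over $\Phi$, every subformula of $\alpha$ is equivalent to $\top$ or to $\bot$.
Therefore $T+\gamma\vdash\delta_\alpha$, and $\gamma\to\alpha$ is true by
Theorem~\ref{thm:key}. Every finitely presented model maps to one that
satisfies $\gamma$, so $\neg\neg\gamma$ is true. Hence $\neg\neg\alpha$ is
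true. The last claim follows because $\bot$ is never forced.
\end{proof}

\begin{corollary}\label{cor:algebraic}
Let $T$ be a single-sorted algebraic theory, and let $\psi$ be the redundant
sentence $\forall x,y.\,(x=y\lor\neg(x=y))$.
\begin{enumerate}[label=(\alph*)]
\item $M_T$ satisfies all redundant sentences if and only if $T$ has a constant
  and proves $x=y$. If $T$ does not prove $x=y$, then $M_T\not\models\psi$.
\item Some sentence is redundant along with its negation if and only if some
  $T$-algebra with at least two elements has a one-element subalgebra. In that
  case $\psi$ is such a sentence, and $M_T\models\neg\psi$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:horn}, taking for $\theta$ the atom $x=y$ in its proof.
\end{proof}

By a theorem of Koll\'ar~\cite{Kollar}, the condition in (b) fails exactly when
the total congruence of every $T$-algebra is finitely generated.

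\subsection{An infinitary repair}

There is one shape of sentence, shared by~\eqref{eq:kock}, for which Wraith's
criterion is correct over every theory.

\begin{definition}
A \emph{Nullstellensatz sentence} is an infinitary sentence
\[
  \forall\vec x.\,\bigl((\forall\vec y.\,(\theta_1\to\theta_2))\to\theta_3\bigr)
\]
with $\theta_1,\theta_2,\theta_3$ geometric. Let $N_T$ be the set of redundant
Nullstellensatz sentences, with the $\theta_i$ taken up to provable
equivalence.
\end{definition}

The equivalence of the first two conditions in part (b) below is a variant of
Blechschmidt's theorem~\cite{Blechschmidt}. What we add is that redundancy
alone selects the axioms.

\begin{theorem}\label{thm:repair}
Let $T$ be geometric.
\begin{enumerate}[label=(\alph*)]
\item A Nullstellensatz sentence is true if and only if it is redundant.
\item A sentence $\alpha$ is true if and only if $T+N_T\vdash\alpha$, if and
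  only if $N_T+\alpha$ is redundant.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Put $\phi=\forall\vec y.\,(\theta_1\to\theta_2)$. The geometric implication
$\phi\g\land\theta_1\to\theta_2$ is true, so $T\vdash\phi\g\to\phi$. If
$\forall\vec x.\,(\phi\to\theta_3)$ is redundant, it follows that
$T\vdash\phi\g\to\theta_3$. So $\phi\to\theta_3$ is true. The converse is
Lemma~\ref{lem:barr}.

(b) For $\phi$ as above, $N_T$ contains $\forall\vec x.\,(\phi\to\phi\g)$.
Hence $T+N_T\vdash\phi\leftrightarrow\phi\g$. This covers implications between
geometric formulas and universal quantifications of geometric formulas. By
induction and~\ref{G1}, we get $T+N_T\vdash\alpha\leftrightarrow\alpha\g$ for
every formula $\alpha$. If the sentence $\alpha$ is true, then
$T\vdash\alpha\g$, so $T+N_T\vdash\alpha$. If $T+N_T\vdash\alpha$, then
$N_T+\alpha$ consists of true sentences and is redundant. If $N_T+\alpha$ is
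redundant, then $T\vdash\alpha\g$, so $\alpha$ is true.
\end{proof}

\section{Arithmetic in the generic ring}\label{sec:arith}

Fix a nonzero commutative ring $k$. We use the language of rings with constants
for the elements of $k$. In this section \emph{algebra} means finitely
presented commutative $k$-algebra, and $\forces$ is the forcing relation of
Section~\ref{sec:prelim} for the theory of commutative $k$-algebras. Taking the
quotient by $u_1,\dots,u_m$ shows that
\begin{equation}\label{eq:ideal}
  A\forces(u_1=0\land\dots\land u_m=0\to v=0)
  \quad\Longleftrightarrow\quad v\in(u_1,\dots,u_m)A .
\end{equation}

\begin{definition}
A formula is \emph{pure} if it is built from equations by $\land$, $\to$ and
$\forall$. A geometric theory $T$ in the above language is
\emph{Horn-conservative} if it contains the axioms of commutative $k$-algebras,
and $T\vdash p_1=0\land\dots\land p_m=0\to q=0$ only when $q$ lies in the ideal
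$(p_1,\dots,p_m)$ of $k[\vec x]$.
\end{definition}

\begin{lemma}\label{lem:transfer}
If $T$ is Horn-conservative, then a pure sentence is true in $M_T$ if and only
if every algebra forces it.
\end{lemma}
\begin{proof}
The topos $\Set[T]$ consists of the sheaves for a topology $J$ on the opposite
of the category of algebras, and $M_T$ is the sheaf associated with the
forgetful functor~\cite[Chapter~3]{CaramelloBook}. We show by induction that
sheaf forcing $\forces_J$ agrees with $\forces$ on pure formulas with
parameters in an algebra $A$.

Write $A=k[\vec x]/(\vec p\,)$. The sheaf associated with $A$ is the subobject
of a power of $M_T$ defined by $\vec p=0$. So $A\forces_J q=0$ means that
$\vec p=0\to q=0$ is true in $M_T$. By~\ref{G1} and Horn-conservativity, this
says that $q=0$ in $A$. The clauses for $\land$ and $\to$ do not involve $J$.
In the clause for $\forall$ it suffices to consider elements of the presheaf,
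since every element of the associated sheaf is locally of that
form~\cite[Lemma~2.17]{BBC}.
\end{proof}

\subsection{Codes for polynomials}

For a quintuple $c=(s,t,g,h,f)$ we define the pure formulas
\begin{align*}
  V_c(b,v) &:= (s=bt\to g=vh),\\
  \Code(c) &:= \forall b.\,(s=bt\land h=0\to g=0)\\
           &\qquad\land\ \forall b,v.\,\bigl((s=bt\to vh=0)\to vf=0\bigr).
\end{align*}
For $c$ in $A$, a polynomial $P\in A[X]$ \emph{represents} $c$ if $g-Ph$ lies
in the ideal $(s-Xt)$ of $A[X]$. This property is preserved by homomorphisms.
The next lemma says that $V_c$ is the graph of $P$ modulo the annihilator
of~$f$.

\begin{lemma}\label{lem:code}
Suppose that $A\forces\Code(c)$. Then some $P\in A[X]$ represents $c$. For any
such $P$, any $A\to B$ and any $b,v\in B$:
\begin{enumerate}[label=(\alph*)]
\item $B\forces V_c(b,P(b))$;
\item if $B\forces V_c(b,v)$, then $fv=fP(b)$.
\end{enumerate}
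\end{lemma}
\begin{proof}
Instantiate the first conjunct of $\Code(c)$ at $X\in A[X]$.
By~\eqref{eq:ideal} we get $g\in(s-Xt,h)$, so $P$ exists. Substituting $b$ for
$X$ gives (a). If also $B\forces V_c(b,v)$, then $(v-P(b))h\in(s-bt)B$, and the
second conjunct gives (b).
\end{proof}

\begin{lemma}\label{lem:standard}
Let $A$ be an algebra and $m\in\nat$. Put
\[
  B=A[s,t]/(s^{m+1},t^{m+1}),\qquad c=(s,t,s^m,t^m,s^mt^m).
\]
Then $B\forces\Code(c)$ and $X^m$ represents $c$. Moreover, $af=0$ implies
$a=0$ for $a\in A$, where $f=s^mt^m$.
\end{lemma}
\begin{proof}
We have $s^m-X^mt^m\in(s-Xt)$. This shows that $X^m$ represents $c$, and it
gives the first conjunct of $\Code(c)$. For the second, let $B\to B'$ and
$b,v\in B'$ satisfy $vt^m\in(s-bt)B'$. Put $z=\sum_{i=0}^m s^i(bt)^{m-i}$. Then
\[
  z(s-bt)=s^{m+1}-b^{m+1}t^{m+1}=0,\qquad zt^m=s^mt^m=f,
\]
so $vf=0$. Finally, $f$ belongs to the monomial basis of $B$ over $A$.
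\end{proof}

We single out the monomials by the functional equations they satisfy. In the
following pure formulas, $c_i=(s_i,t_i,g_i,h_i,f_i)$.
\begin{align*}
  \Mon(c) &:= \Code(c)\land\forall v.\,(V_c(1,v)\to fv=f)\\
    &\qquad\land\ \forall a,b,u,v,w.\,
      \bigl(V_c(a,u)\land V_c(b,v)\land V_c(ab,w)\to fw=fuv\bigr),\\
  \Add^y(c_1,c_2,c_3) &:= \forall b,u,v,w.\,
      \bigl(V_{c_1}(b,u)\land V_{c_2}(b,v)\land V_{c_3}(b,w)\to yuv=yw\bigr),\\
  \Mul^y(c_1,c_2,c_3) &:= \forall b,u,v,w.\,
      \bigl(V_{c_1}(b,u)\land V_{c_2}(u,v)\land V_{c_3}(b,w)\to yv=yw\bigr).
\end{align*}

\begin{lemma}\label{lem:identities}
Let $c,c_1,c_2,c_3$ be quintuples in $A$ for which $\Code$ is forced,
represented by $P=\sum_m p_mX^m$ and by $P_1,P_2,P_3$. Let $y\in A$ be
divisible by each of $f_1,f_2,f_3$.
\begin{enumerate}[label=(\alph*)]
\item $A\forces\Mon(c)$ if and only if, in $A/\Ann(f)$, the $p_m$ are
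  orthogonal idempotents with sum $1$.
\item $A\forces\Add^y(c_1,c_2,c_3)$ if and only if $y(P_1P_2-P_3)=0$ in $A[X]$.
\item $A\forces\Mul^y(c_1,c_2,c_3)$ if and only if $y(P_2\circ P_1-P_3)=0$ in
  $A[X]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (b) and (c) from left to right, pass to $A[X]$, put $b=X$, and choose
$u,v,w$ by Lemma~\ref{lem:code}(a). Conversely, suppose that the antecedent is
forced at $B$ over $A$. By Lemma~\ref{lem:code}(b), in $B/\Ann_B(y)$ the
elements $u,v,w$ are the values of the corresponding polynomials. The assumed
polynomial identity also holds over $B/\Ann_B(y)$, so the conclusion follows.

The same argument, with two indeterminates, shows that $A\forces\Mon(c)$ if and
only if $P(1)=1$ and $P(XY)=P(X)P(Y)$ modulo $\Ann(f)$. Comparing coefficients
gives (a).
\end{proof}

In particular, the quintuple of Lemma~\ref{lem:standard} satisfies $\Mon$.

\subsection{The translation}

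We write arithmetical formulas with atoms $n_i+n_j=n_l$ and $n_i\cdot n_j=n_l$
and with the connectives $\land$, $\neg$, $\forall$. Over $\nat$, every
arithmetical sentence can be effectively put in this form.

\begin{definition}
Associate with each number variable $n_i$ its own quintuple $c_i$ of ring
variables. For an arithmetical formula $\phi$ and a ring term $y$, define the
pure formula $\phi^y$ as follows, renaming bound variables where needed:
\begin{align*}
  (n_i+n_j=n_l)^y &:= \Add^y(c_i,c_j,c_l), &
  (\phi\land\psi)^y &:= \phi^y\land\psi^y,\\
  (n_i\cdot n_j=n_l)^y &:= \Mul^y(c_i,c_j,c_l), &
  (\neg\phi)^y &:= (\phi^y\to y=0),\\
  (\forall n_i.\phi)^y &:= \forall c_i.\,(\Mon(c_i)\to\phi^{yf_i}).
\end{align*}
For a sentence $\phi$, write $\phi^\sharp$ for $\phi^1$.
\end{definition}

The equation $y=0$ plays the part of falsity. Each quantifier multiplies $y$ by
a new factor, so that the code it introduces is only read where
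Lemma~\ref{lem:code} makes it reliable.

\begin{lemma}\label{lem:translation}
Let $\phi$ have its free variables among $n_1,\dots,n_r$. Suppose that
$A\forces\Mon(c_i)$ and that $P_i=\sum_m p_{i,m}X^m$ represents $c_i$, for
$1\le i\le r$. Let $y\in A$ be divisible by each $f_i$. For $\vec n\in\nat^r$
put $e_{\vec n}=\prod_i p_{i,n_i}$. Then
\[
  A\forces\phi^y\quad\Longleftrightarrow\quad
  ye_{\vec n}=0\text{ for all $\vec n$ with }\nat\not\models\phi(\vec n).
\]
\end{lemma}
\begin{proof}
Only finitely many $e_{\vec n}$ are nonzero. By Lemma~\ref{lem:identities}(a),
in $\bar A=A/\Ann(y)$ they are orthogonal idempotents with sum $1$, and
$P_i=\sum_{\vec n}e_{\vec n}X^{n_i}$ in $\bar A[X]$. We use induction on
$\phi$, for all the data simultaneously. Note that the hypotheses are preserved
by homomorphisms $A\to B$.

For the atoms, we have in $\bar A[X]$
\[
  P_iP_j-P_l=\sum_{\vec n}e_{\vec n}(X^{n_i+n_j}-X^{n_l}),\qquad
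  P_j\circ P_i-P_l=\sum_{\vec n}e_{\vec n}(X^{n_in_j}-X^{n_l}).
\]
Either sum vanishes if and only if $e_{\vec n}=0$ in $\bar A$ whenever the two
exponents differ. So the claim follows from Lemma~\ref{lem:identities}. The
case of a conjunction is immediate.

Consider $\neg\phi$. Let $e$ be the sum of those $e_{\vec n}$ for which
$\phi(\vec n)$ is false. By the induction hypothesis and orthogonality, an
algebra $B$ over $A$ forces $\phi^y$ if and only if $ye=0$ in $B$.
By~\eqref{eq:ideal}, $A\forces(\neg\phi)^y$ therefore means that $y\in(ye)$.
Since $ye^2=ye$, this is equivalent to $y(1-e)=0$. By orthogonality again, it
says that $ye_{\vec n}=0$ whenever $\phi(\vec n)$ is true, as required.

Finally, consider $\forall n_{r+1}.\phi$. Suppose first that $ye_{\vec n}=0$
for all $\vec n$ at which this formula is false. Take $A\to B$ and a quintuple
$c_{r+1}$ with $B\forces\Mon(c_{r+1})$, represented by $\sum_m p_mX^m$.
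Whenever $\phi(\vec n,m)$ is false we have $ye_{\vec n}=0$, and so
$yf_{r+1}e_{\vec n}p_m=0$. The induction hypothesis gives
$B\forces\phi^{yf_{r+1}}$. Hence $A\forces(\forall n_{r+1}.\phi)^y$.

Conversely, suppose that $A\forces(\forall n_{r+1}.\phi)^y$ and that
$\phi(\vec n,m)$ is false. Take $B$ and $c_{r+1}$ from
Lemma~\ref{lem:standard} for this $m$. Then $B\forces\phi^{yf_{r+1}}$. Applying
the induction hypothesis with $P_{r+1}=X^m$, we get $ye_{\vec n}f_{r+1}=0$ in
$B$. By the last claim of Lemma~\ref{lem:standard}, $ye_{\vec n}=0$ in $A$.
\end{proof}

\begin{theorem}\label{thm:arithmetic}
Let $T$ be Horn-conservative, and let $\phi$ be an arithmetical sentence.
\begin{enumerate}[label=(\alph*)]
\item If $\nat\models\phi$, then $M_T\models\phi^\sharp$. Otherwise
  $M_T\models\phi^\sharp\leftrightarrow0=1$ and $M_T\not\models\phi^\sharp$.
\item If $k=\Z$ and $T$ is coherent and recursively axiomatized, then the set
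  of sentences true in $M_T$ is many-one equivalent to true arithmetic. So is
  the set of true pure sentences.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Take $r=0$ and $y=1$ in Lemma~\ref{lem:translation}. It says that
$A\forces\phi^\sharp$ if and only if $\nat\models\phi$ or $A=0$. Now apply
Lemma~\ref{lem:transfer}, recalling that $k\neq0$.

(b) The map $\phi\mapsto\phi^\sharp$ is computable, which gives one reduction.
For the other, use the site of Coste and Coste for
$\Set[T]$~\cite[Theorem~4.2]{BBC}. Its objects are finite presentations, its
morphisms are given by substitutions, and its basic covers are finite and
inductively generated from the axioms of $T$. All these data are recursively
enumerable. In the forcing clauses, the quantifiers range over morphisms, basic
covers and terms~\cite[Theorem~2.15, Lemma~2.17]{BBC}. Unfolding the clauses
therefore converts each sentence $\alpha$ effectively into an arithmetical
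sentence expressing $M_T\models\alpha$.
\end{proof}

\begin{corollary}\label{cor:norepair}
Let $k=\Z$, and let $T$ be coherent, recursively axiomatized and
Horn-conservative. Let $S$ be any arithmetical set of sentences true in $M_T$.
Then there is a pure sentence $\psi$ such that $S+\psi$ is redundant, although
$M_T\not\models\psi$ and indeed $M_T\models\psi\to0=1$. If $T\vdash\neg(0=1)$,
then $S+\psi$ and $S+\neg\psi$ are both redundant.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:compact}, $S+\alpha$ is redundant if and only if every
coherent implication that is finitarily derivable from $T+S+\alpha$ is
finitarily derivable from $T$. Hence the set
\[
  R=\{\phi\mid S+\phi^\sharp\text{ is redundant}\}
\]
is arithmetical. By Theorem~\ref{thm:arithmetic} and Lemma~\ref{lem:barr}, it
contains every true sentence of arithmetic. By Tarski's undefinability theorem,
it must also contain a false sentence $\phi$. Put $\psi=\phi^\sharp$ and apply
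Theorem~\ref{thm:arithmetic}(a). If $T\vdash\neg(0=1)$, then $\neg\psi$ is
true, so $S+\neg\psi$ is redundant as well.
\end{proof}

Thus $N_T$ in Theorem~\ref{thm:repair} cannot be replaced by an arithmetical
set of finitary sentences. For $S=\emptyset$, the proof shows that redundancy
is a $\Pi^0_2$ property, whereas truth in $M_T$ is not arithmetical.

\section{Examples}\label{sec:examples}

\begin{example}
The theories of sets, monoids, groups, lattices, and modules over a nonzero
ring all satisfy the condition of Corollary~\ref{cor:algebraic}(b). For each of
them, decidability of equality and its negation are both redundant. The failure
of decidable equality in a generic model is familiar, and a computation of it
appears in~\cite[Example~6.2]{BBC}.

There is also a simple example without equality. Take the empty theory of one
unary predicate $P$, and a structure in which $P$ holds of some but not all
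elements. The proof of Theorem~\ref{thm:horn}(b) shows that
$\forall x.\,(P(x)\lor\neg P(x))$ and its negation are both redundant.
\end{example}

\begin{example}
For commutative rings, Boolean algebras and bounded distributive lattices, a
one-element subalgebra forces $0=1$, and so the whole algebra is trivial. Here
Wraith's question has a negative answer, yet every redundant negation is true
by Theorems~\ref{thm:horn}(c) and~\ref{thm:neg}. So these theories have no
counterexample of the form used in~\cite{BBC}.
\end{example}

\begin{example}
The theory of commutative rings is Horn-conservative. So is the theory of local
rings, because a nonzero element of a ring remains nonzero in some localization
at a prime. Theorem~\ref{thm:arithmetic} and Corollary~\ref{cor:norepair} apply
to both, and the last claim of the corollary applies to local rings.

More generally, take any subcanonical topology on the opposite of the category
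of finitely presented $k$-algebras. The forgetful functor is representable and
hence a sheaf, so the corresponding theory is Horn-conservative. True
arithmetic therefore reduces to the first-order theory of the structure sheaf
in the big Zariski, Nisnevich, \'etale and fppf toposes on this category, for
every nonzero $k$.
\end{example}

\begin{example}
Let $T$ be the coherent theory of algebraically closed fields, with the axioms
$\neg(0=1)$ and $x=0\lor\exists y.\,xy=1$. By quantifier elimination and
Lemma~\ref{lem:barr}, every positive formula has a complement over $T$. By
Theorem~\ref{thm:main}, Wraith's question has a positive answer for $T$. The
redundant sentences, the true sentences and the classical theorems of $T$
coincide, and they form a decidable set. So the hypothesis of
Horn-conservativity cannot simply be dropped from
Theorem~\ref{thm:arithmetic}.
\end{example}

\section{Concluding remarks and open problems}

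We have determined the geometric theories for which Wraith's question has a
positive answer, and those for which a sentence and its negation can both be
redundant. For algebraic theories, both conditions can be read off from the
one-element algebra. For rings and local rings, the difficulty that Wraith saw
in characterizing the properties of the generic model can be measured exactly:
it is that of true arithmetic.

We have not classified theories by the complexity of their generic models.
Which finitely axiomatized algebraic theories have a generic model with a
decidable first-order theory? Our coding also depends on nilpotent elements. We
do not know whether Theorem~\ref{thm:arithmetic}(b) has an analogue for the
full first-order theory of the generic field.

\end{document}
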